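\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\newcommand{\vv}{\underline{v}}

\begin{document}

\title{A short proof of anomalous invasion speeds\\ for coupled Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holzer proved that when one Fisher-KPP equation is forced by another, the forced component can invade faster than either component does alone. We give a short, self-contained proof of his theorem. The lower bound comes from one compactly supported profile, a power of the cosine, which is moved at three constant speeds in succession while its height changes exponentially. The only analytic tools are the weak maximum principle and Duhamel's formula.
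\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{eq:main}
\begin{aligned}
u_t&= du_{xx}+\alpha u(1-u)+\beta v,\\
v_t&= v_{xx}+v(1-v),
\end{aligned}
\end{equation}
for $x\in\R$ and $t>0$, with $d,\alpha,\beta>0$. Without the coupling, $u$ and $v$ would invade the zero state at the Fisher-KPP speeds $2\sqrt{d\alpha}$ and $2$. Holzer \cite{holzer14} observed that the coupling can accelerate $u$ to the larger, \emph{anomalous} speed
\[
s_{anom}=\sqrt{\frac{\alpha-1}{1-d}}+\sqrt{\frac{1-d}{\alpha-1}}.
\]
In \cite{holzer16} he proved that this happens throughout the parameter region
\[
\mathrm{IV}=\{(d,\alpha)\ |\ 0<d<1,\ \ \alpha>2-d,\ \ (2d-1)\alpha<d\}.
\]
His proof starts from the Dirichlet sub-solution of \cite{hamel13} and uses the implicit function theorem to locate a space-time wedge in which $v$ lies above an exponential. A sub-solution for $u$ is then obtained by gluing a traveling front to a solution of the forced linear equation. It is verified in four regions and at a matching point, and is placed below $u$ with the help of a second, oscillatory front. Our aim is to prove the same theorem without any of these constructions.

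We recall the closest earlier work. Anomalous speeds were identified by Weinberger, Lewis and Li \cite{weinberger07}. Sub- and super-solution proofs for other couplings were given by Faye, Holzer and Scheel \cite{faye17} and by Faye and Peltier \cite{faye18}. For reducible branching random walks, Biggins \cite{biggins12} computed the speed; it is realized by lineages that travel at one velocity, change type, and continue at another. Belloum and Mallein \cite[Section 2.1]{belloum21} describe this optimal path for branching Brownian motion, and obtain much finer asymptotics by probabilistic methods. Their model corresponds to the coupling $\beta v(1-u)$. The first two legs of the path used below are this known optimal path.

The analytic ingredients also have precedents. Propagation along a prescribed path is studied in \cite{berestycki08}. Taking a high power to obtain a profile that is a sub-solution for a whole range of drifts is a known device; see \cite{berestycki07} and \cite[Lemma A.1]{nadin12}. A compactly supported sub-solution that runs ahead of the front while decaying appears in \cite{ducrot21}, where it is glued to a second ansatz to prove nonlocal pulling in the sense of \cite{girardin19}. The contribution of this note is to combine these ideas so that one profile serves both equations and all the speeds, and no gluing in space is needed. No result of the papers just mentioned is used in the proof.

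The theorem is the following. We write $H$ for the Heaviside function and $u_*=\frac12+\frac12\sqrt{1+4\beta/\alpha}$.

\begin{thm}[Holzer \cite{holzer16}]\label{thm:main}
Let $(d,\alpha)\in\mathrm{IV}$ and $\beta>0$. Suppose that the initial data $0\le u_0\le u_*$ and $0\le v_0\le1$ agree with $u_*H(-x)$ and $H(-x)$, respectively, outside a bounded interval. Then the invasion point
\[
\kappa(t)=\sup\{x\in\R\ |\ u(t,x)\ge\tfrac12\}
\]
of the solution of \eqref{eq:main} satisfies $\displaystyle\lim_{t\to\infty}\kappa(t)/t=s_{anom}$.
\end{thm}

The idea is to fix a target time $T$ first and to build a sub-solution for that $T$ only. A small bump is sent ahead of the front, at speed greater than $s_{anom}$, as a sub-solution for $v$. It loses height on the way, and the coupling carries a fixed multiple of it below $u$. The bump then slows down and regains height as a sub-solution for $u$ alone. At time $T$ it has traveled the distance $s_{anom}T$ and has recovered almost all of its exponential loss. Finally it stops and grows to height $\frac12$.

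Section~\ref{sec:prelims} contains the sub-solutions and the upper bound. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:discussion} comments on the argument.

\section{Preliminaries}\label{sec:prelims}

Fix $R>0$ such that $(u_0,v_0)=(u_*,1)$ for $x\le-R$ and $(u_0,v_0)=(0,0)$ for $x\ge R$. As usual, $(u,v)$ is the bounded solution of the integral form of \eqref{eq:main}. It is nonnegative, smooth for $t>0$, and continuous up to $t=0$ on $\{x<-R\}$.

A compactly supported $C^{1,2}$ function $W$ on $[t_0,t_1]\times\R$ is a \emph{sub-solution for $v$} if $W_t-W_{xx}\le W(1-W)$. It is a \emph{sub-solution for $u$} if
\[
W_t-dW_{xx}\le\alpha W(1-W)+\beta v(t,x).
\]
We use the scalar comparison principle: \emph{a sub-solution that lies below its component at time $t_0$ lies below it up to time $t_1$}. This is the weak maximum principle \cite[Chapter 3]{protter67}, applied to the difference on the support of $W$. When $t_0=0$, our sub-solutions will be supported initially in $\{x<-R\}$, so discontinuities of the data play no role.

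\subsection{The linearization and the anomalous speed}

Write $s=s_{anom}$ and $\mu=\sqrt{(\alpha-1)/(1-d)}$. Then
\begin{equation}\label{eq:mu}
\mu s=\mu^2+1=d\mu^2+\alpha ,
\end{equation}
which says that $e^{-\mu(x-st)}$ solves both of the uncoupled linearized equations. For $(d,\alpha)\in\mathrm{IV}$ we have $d<1<\alpha$, and
\[
p:=\mu^2-1=\frac{\alpha+d-2}{1-d}>0,\qquad
q:=\alpha-d\mu^2=\frac{d-(2d-1)\alpha}{1-d}>0 .
\]
By \eqref{eq:mu}, $2\mu=s+p/\mu$ and $2d\mu=s-q/\mu$. Hence $\theta:=q/(p+q)\in(0,1)$ satisfies
\begin{equation}\label{eq:theta}
p\,\theta=q\,(1-\theta),\qquad 2\mu\,\theta+2d\mu\,(1-\theta)=s .
\end{equation}

\subsection{A sub-solution for the $v$ component}

Fix $0<\e\le\frac14$. Let $n=1+\lceil(1+\mu^2/d)/\e\rceil$ and define
\[
\phi(y)=\begin{cases}\cos^n(y/n), & |y|<n\pi/2,\\ 0, & |y|\ge n\pi/2.\end{cases}
\]
Then $0\le\phi\le1$ and $\phi(0)=1$. Since $n\ge3$, we have $\phi\in C^2(\R)$. The first lemma says that moving this profile at speed $c$ costs at most $c^2/(4D)+\e$ in growth rate, where $D$ is the diffusion coefficient.

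\begin{lem}\label{lem:bump}
Let $D\in\{d,1\}$, $0\le c\le2\mu$ and $\xi\in\R$, and let $a(t)$ be a positive $C^1$ function. Then $W(t,x)=a(t)\,\phi(x-\xi-ct)$ satisfies
\begin{equation}\label{eq:cost}
W_t-DW_{xx}\le\Big(\frac{a'}{a}+\frac{c^2}{4D}+\e\Big)W .
\end{equation}
In particular, for $r>0$ we have $W_t-DW_{xx}\le rW(1-W)$ whenever
\begin{equation}\label{eq:rule}
\frac{a'}{a}\le r(1-a)-\frac{c^2}{4D}-\e .
\end{equation}
\end{lem}

\begin{proof}
Where $\phi=0$, both sides of \eqref{eq:cost} vanish. Elsewhere put $z=\tan(y/n)$, so that $\phi'=-z\phi$ and $\phi''=\big(\frac{n-1}{n}z^2-\frac1n\big)\phi$. Maximizing a quadratic in $z$ gives
\[
\frac{-c\phi'-D\phi''}{\phi}
=cz-\frac{D(n-1)}{n}z^2+\frac Dn
\le\frac{c^2}{4D}+\frac{c^2}{4D(n-1)}+\frac Dn .
\]
The last two terms add up to at most $(\mu^2/d+1)/(n-1)\le\e$. This proves \eqref{eq:cost}. The second assertion follows because $0\le W\le a$.
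\end{proof}

From now on we set
\[
\delta=\e/\alpha,\qquad k=\min\{1,\beta d/\mu^2\},\qquad x_0=-R-n\pi .
\]
Note that $\delta<\e\le\frac14$ and that $\phi(\,\cdot-x_0)$ is supported in $\{x<-R\}$.

\begin{lem}\label{lem:v}
For all $t\ge0$ and $x\in\R$,
\[
v(t,x)\ge\vv(t,x):=\delta e^{-(p+2\e)t}\,\phi(x-x_0-2\mu t).
\]
\end{lem}

\begin{proof}
The height $a(t)=\delta e^{-(p+2\e)t}$ satisfies $a\le\e$ and $a'/a=1-\mu^2-2\e$. So \eqref{eq:rule} holds with $D=r=1$ and $c=2\mu$, and $\vv$ is a sub-solution for $v$. Also $\vv(0,\cdot)\le v_0$, so the comparison principle applies.
\end{proof}

\subsection{Sub-solutions for the $u$ component}

\begin{lem}\label{lem:u}
Let $C_\e=4\log\frac1{2k\delta}>0$. For every $T>0$,
\[
u(T^*,x_0+sT)\ge\tfrac12,\qquad\text{where}\quad T^*=(1+8\e)T+C_\e .
\]
\end{lem}

\begin{proof}
We apply the comparison principle on three consecutive time intervals.

\medskip\noindent\emph{Step 1: speed $2\mu$, for $0\le t\le\theta T$.}
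Let $\uu_1=k\vv$. By \eqref{eq:cost} with $D=d$ and $c=2\mu$, the choice of $k$, and Lemma~\ref{lem:v},
\[
(\uu_1)_t-d(\uu_1)_{xx}\le\Big(-p-\e+\frac{\mu^2}{d}\Big)k\vv\le\beta\vv\le\beta v .
\]
Since $0\le\uu_1\le1$, the term $\alpha\uu_1(1-\uu_1)$ is nonnegative, so $\uu_1$ is a sub-solution for $u$. As $\uu_1(0,\cdot)\le u_0$, we obtain
\begin{equation}\label{eq:step1}
u(\theta T,x)\ge k\delta e^{-(p+2\e)\theta T}\,\phi(x-x_0-2\mu\theta T).
\end{equation}

\medskip\noindent\emph{Step 2: speed $2d\mu$, for $\theta T\le t\le T$.}
Let
\[
\uu_2(t,x)=a(t)\,\phi\big(x-x_0-sT+2d\mu(T-t)\big),\qquad a(t)=k\delta e^{-q(T-t)-2\e t}.
\]
By the two identities in \eqref{eq:theta}, $\uu_2(\theta T,x)$ equals the right side of \eqref{eq:step1}. We have $\alpha a\le\alpha\delta=\e$ and $a'/a=\alpha-d\mu^2-2\e$. So \eqref{eq:rule} holds with $D=d$, $r=\alpha$ and $c=2d\mu$. Because $\beta v\ge0$, it follows that $\uu_2$ is a sub-solution for $u$. Hence
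\begin{equation}\label{eq:step2}
u(T,x)\ge k\delta e^{-2\e T}\,\phi(x-x_0-sT).
\end{equation}

\medskip\noindent\emph{Step 3: speed $0$, for $T\le t\le T^*$.}
Let
\[
\uu_3(t,x)=a(t)\,\phi(x-x_0-sT),\qquad a(t)=\tfrac12e^{-(T^*-t)/4}.
\]
By the definition of $T^*$, $\uu_3(T,x)$ equals the right side of \eqref{eq:step2}. We have $a\le\frac12$ and $a'/a=\frac14\le\frac\alpha2-\e$. So \eqref{eq:rule} holds with $D=d$, $r=\alpha$ and $c=0$, and $\uu_3$ is a sub-solution for $u$. Therefore $u(T^*,x_0+sT)\ge a(T^*)\phi(0)=\frac12$.
\end{proof}

\subsection{An upper bound}

\begin{lem}\label{lem:upper}
With $K=u_*e^{\mu R}$, we have $u(t,x)\le K(1+\beta t)e^{-\mu(x-st)}$ for all $t\ge0$ and $x\in\R$.
\end{lem}

\begin{proof}
Both $u_0$ and $v_0$ are at most $Ke^{-\mu x}$. By \eqref{eq:mu}, each of the positivity preserving operators $e^{t(\partial_{xx}+1)}$ and $e^{t(d\partial_{xx}+\alpha)}$ multiplies $e^{-\mu x}$ by $e^{\mu st}$. Discarding the terms $-v^2$ and $-\alpha u^2$ in Duhamel's formula gives first $v(t,x)\le Ke^{-\mu(x-st)}$, and then
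\[
u(t,\cdot)\le e^{t(d\partial_{xx}+\alpha)}u_0+\beta\int_0^te^{(t-\tau)(d\partial_{xx}+\alpha)}v(\tau,\cdot)\,d\tau
\le K(1+\beta t)e^{-\mu(x-st)} .\qedhere
\]
\end{proof}

\section{The spreading speed -- proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Every $t>C_\e$ equals $(1+8\e)T+C_\e$ for some $T>0$. Lemmas~\ref{lem:u} and~\ref{lem:upper} therefore give
\begin{equation}\label{eq:final}
x_0+\frac{s\,(t-C_\e)}{1+8\e}\ \le\ \kappa(t)\ \le\ st+\frac1\mu\log\big(2K(1+\beta t)\big),\qquad t>C_\e .
\end{equation}
The constants $x_0$, $C_\e$ and $K$ do not depend on $t$, so
\[
\frac{s}{1+8\e}\le\liminf_{t\to\infty}\frac{\kappa(t)}t\le\limsup_{t\to\infty}\frac{\kappa(t)}t\le s .
\]
Letting $\e\to0$ shows that $\kappa(t)/t\to s=s_{anom}$.
\end{proof}

\begin{remark}
The proof also gives a rate. As $\e\to0$ we have $|x_0|=O(1/\e)$ and $C_\e=O(\log(1/\e))$. Taking $\e=t^{-1/2}$ in \eqref{eq:final} yields a constant $C$ such that, for all large $t$,
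\[
s_{anom}t-C\sqrt t\le\kappa(t)\le s_{anom}t+C\log t .
\]
\end{remark}

\section{Discussion}\label{sec:discussion}

The upper and lower bounds match for a simple reason. Let $X(t)$ be the center of the bump in Steps 1 and 2. Apart from a constant and the factor $e^{-2\e t}$, its height is exactly $e^{-\mu(X(t)-st)}$. The bump thus slides down the exponential of Lemma~\ref{lem:upper} and then climbs back up it. Its speeds $2\mu$ and $2d\mu$ are the group velocities of $e^{-\mu x}$ in the two linearized equations. The role of the first was pointed out in \cite{holzer16}.

The conditions $p>0$ and $q>0$ mean that the bump descends before it climbs, so it stays where the nonlinear terms are negligible. In Holzer's region $\mathrm{III}$, where $d>1$ and $2-d<\alpha<d/(2d-1)$, the identities \eqref{eq:theta} still hold, but $p$ and $q$ are negative. The bump would have to grow exponentially first, which the bound $v\le1$ forbids. This agrees with the result of \cite{holzer14} that the anomalous speed of the linearization is not selected there.

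Finally, the step shape of the data was used in the lower bound only to place the bump below $u_0$ and $v_0$. The limit in Theorem~\ref{thm:main} therefore holds for all bounded nonnegative data that vanish for large $x$, provided $v_0$ is not zero almost everywhere. Indeed, $u(1,\cdot)$ and $v(1,\cdot)$ are then continuous and positive by the strong maximum principle. One starts the bump at time $1$ with a sufficiently small $\delta\le\e/\alpha$, and adjusts $K$ in Lemma~\ref{lem:upper}.

\end{document}
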